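\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\B{{\mathcal B}}
\def\Q{{\mathbb Q}}
\def\rat{{(\Q)}}
\def\pr{\mathrm{pr}}

\begin{document}

\title{Fibrewise Rational H-Spaces and the Squaring Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the fibrewise Hopf and Leray-Samelson theorems of Lupton and Smith. We choose cohomology generators which are doubled by the squaring map. One theorem then follows from parity, and the other from a comparison of the products $abab$ and $aabb$. The proofs use no Sullivan models, and the nilpotence and homotopy finiteness hypotheses of the original statements are not needed.
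\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two classical results describe a connected H-space $G$ that is homotopy equivalent to a finite complex. By Hopf's theorem, $H^*(G;\Q)$ is an exterior algebra on classes of odd degree. By the Leray-Samelson theorem, these classes can be chosen primitive if $G$ is homotopy associative. In that case the rationalization $G_\Q$ is H-equivalent to a product of Eilenberg-Mac\,Lane spaces with its usual addition. Lupton and Smith \cite{LS} extended both results to families of H-spaces over a base $B$. The purpose of this paper is to give a simpler proof of their theorems.

We use the language of \cite{CJ,LS}. A \emph{fibrewise pointed space} is a fibration $p\colon X\to B$ with a section $\sigma$. Fibrewise pointed maps and homotopies respect both $p$ and $\sigma$. A \emph{fibrewise H-space} has, in addition, a fibrewise pointed map $m\colon X\times_BX\to X$ for which $\sigma$ is a two-sided unit up to fibrewise pointed homotopy. Homotopy associativity is understood in the same sense. The fibre $G$ over the basepoint of $B$ is then an H-space.

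The fibrewise rationalization $X_\rat$ of \cite{May} is a fibrewise H-space with fibre $G_\Q$. It comes with a fibrewise H-map $\ell\colon X\to X_\rat$ that rationalizes the fibres. Call $X$ \emph{rationally fibrewise trivial} if there is a fibrewise pointed homotopy equivalence $X_\rat\to B\times G_\Q$. The fibrewise form of Hopf's theorem reads as follows.

\begin{introtheorem}\label{main}
Let $X$ be a fibrewise H-space over $B$ whose fibre $G$ is connected and of finite type. Assume that
\begin{itemize}
\item[(1)] $B$ is simply connected and $H^n(B;\Q)=0$ for odd $n$;
\item[(2)] $\pi_n(G)\otimes\Q=0$ for even $n>0$.
\end{itemize}
Then $X$ is rationally fibrewise trivial.
\end{introtheorem}

Call $X$ \emph{rationally fibrewise H-trivial} if the equivalence $X_\rat\to B\times G_\Q$ can be chosen to preserve multiplication up to fibrewise pointed homotopy. Here $B\times G_\Q$ carries the multiplication of $G_\Q$ in every fibre. The main theorem is the fibrewise form of the Leray-Samelson theorem.

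\begin{introtheorem}\label{main1}
Under the hypotheses of Theorem \ref{main}, if $X$ is fibrewise homotopy associative, then it is rationally fibrewise H-trivial.
\end{introtheorem}

These are Theorems 1 and 2 of \cite{LS} with some hypotheses removed. There it is also assumed that $X$ is nilpotent (which, with (1), makes $G$ connected), that $X$ and $B$ are of finite type, and that $X$ or $G$ is homotopy finite.

The proof in \cite{LS} translates the problem into relative Sullivan models. It corrects first the differential and then the comultiplication, one generator and one word length at a time. The second correction rests on solving the linearized associativity equation, in the manner of \cite{AL}, through a series of combinatorial lemmas \cite[Pro.3.6--Lem.3.10]{LS}.

We work in cohomology and make all the corrections at once, by taking generators on which the squaring map $a\mapsto aa$ acts as multiplication by $2$. For such generators the differentials of the Serre spectral sequence vanish for reasons of parity. Next, let $f$ be the lowest nonlinear term of an associative multiplication in these coordinates, and let $r$ be its word length. Comparing $abab$ with $aabb$ gives
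$$f(b,a)=(3-2^r)\,f(a,b).$$
This forces $r=2$, which parity excludes. So the generators are already primitive, and there is no equation to solve.

Several of the ingredients are old. The use of power maps to make a spectral sequence degenerate is known as Lieberman's trick in the theory of abelian schemes (see \cite{DM}). Decompositions of Hopf algebras into eigenspaces of power maps are well known (see \cite{Pa}). The study of a group law through its lowest nonlinear term goes back to Lazard \cite{La}. The comparison of $abab$ with $aabb$ is borrowed from the exercise that a group in which squaring is a homomorphism is abelian. What we contribute is their combination into the proof below.

Theorem \ref{main1} contains an earlier result of Crabb and Sutherland \cite[Pro.2.2]{CS}, the rational fibrewise H-triviality of the universal adjoint bundle of a compact, connected Lie group. Tsutaya \cite{Ts} has treated the same bundles as fibrewise $A_n$-spaces. We know of no proof of the general theorem other than that of \cite{LS}.

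In Section \ref{sec:prelim} we reduce both theorems to statements about cohomology classes. Section \ref{sec:LS} proves these statements, and Section \ref{sec:applications} gives the application to bundles of groups.

\section{Rational Triviality of Fibrewise H-spaces}\label{sec:prelim}

Cohomology has rational coefficients throughout, and $R=H^*(B)$. Spaces are compactly generated and of CW homotopy type. Fibrations are Hurewicz fibrations, and basepoints, both ordinary and fibrewise, are closed cofibrations. Besides the Serre spectral sequence and the Leray-Hirsch theorem, we use two standard facts.

\begin{itemize}
\item[(A)] The rationalization of a connected H-space $G$ of finite type is homotopy equivalent to $\prod_n K(\pi_n(G)\otimes\Q,n)$ \cite[Sec.9.1]{MP}. Under hypothesis (2), therefore, $H^*(G)$ is an exterior algebra on generators of odd degree, finitely many in each degree. This is the ordinary Hopf theorem.
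\item[(B)] A fibrewise pointed map between fibrewise pointed spaces which is an ordinary homotopy equivalence is a fibrewise pointed homotopy equivalence \cite[I.Th.13.2, II.Th.1.29]{CJ}. This fact is used for the same purpose in \cite[Sec.2]{LS}.
\end{itemize}

For $x\in H^*(X)$, denote the classes $\pr_1^*x$ and $\pr_2^*x$ in $H^*(X\times_BX)$ by $x$ and $x'$.

\begin{proposition}\label{criterion}
Let $X$ satisfy the hypotheses of Theorem \ref{main}. Suppose that classes $x_i\in H^*(X)$ of odd degree restrict to free generators of the exterior algebra $H^*(G)$. Then $X$ is rationally fibrewise trivial. If moreover $m^*x_i=x_i+x_i'$ for all $i$, then $X$ is rationally fibrewise H-trivial.
\end{proposition}

\begin{proof}
The maps $\ell$ and $\ell\times_B\ell$ induce isomorphisms on the cohomology of the fibres, hence on that of the total spaces. Since $\ell$ is a fibrewise H-map, we may replace $X$ by $X_\rat$ and so assume that $G$ is rational.

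Let $K$ be the weak product of the spaces $K(\Q,|x_i|)$, realized as a topological abelian group, with fundamental classes $\iota_i$. Let $Z$ be $X$ or $X\times_BX$. The section $B\to Z$ is a closed cofibration. (For $X\times_BX$, recall that closed cofibrations are preserved by pull-back along fibrations \cite[Th.12]{St}.) As $B$ is a retract of $Z$ and has no odd cohomology, $H^n(Z,B)=H^n(Z)$ for odd $n$. Thus $g\mapsto(g^*\iota_i)$ is an isomorphism of groups
\begin{equation}\label{eq:rep}
[(Z,B),(K,0)]\cong\prod_i H^{|x_i|}(Z).
\end{equation}

Choose $g\colon(X,B)\to(K,0)$ with $g^*\iota_i=x_i$. Its restriction $g_0\colon G\to K$ is a cohomology isomorphism between simple rational spaces, hence a weak equivalence. By the exact homotopy sequences, $(p,g)\colon X\to B\times K$ is a weak equivalence too. By Whitehead's theorem and (B), it is a fibrewise pointed homotopy equivalence. In particular $g_0$ has a pointed homotopy inverse $h$, and $(p,hg)\colon X\to B\times G$ is the required trivialization.

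If $m^*x_i=x_i+x_i'$ for all $i$, then \eqref{eq:rep} gives a homotopy $g\circ m\simeq g\circ\pr_1+g\circ\pr_2$ relative to $B$. This says that $(p,g)$ is a fibrewise H-map. Restricting to the fibre shows that $g_0$, and therefore $h$, is an H-map. So $(p,hg)$ is a fibrewise H-map.
\end{proof}

\section{The Fibrewise Hopf and Leray-Samelson Theorems}\label{sec:LS}

We begin with some algebra. Let $R$ be any commutative $\Q$-algebra graded in even non-negative degrees, and let $A=R\otimes\land(x_i)$, with the $x_i$ of odd positive degree. Let $I$ be the ideal generated by the $x_i$. The \emph{length} of a monomial is the number of exterior generators in it.

A \emph{comultiplication} on $A$ is a map of graded $R$-algebras
$$C\colon A\to A\otimes_RA=R\otimes\land(x_i,x_i')$$
that has the augmentation $A\to A/I=R$ as a two-sided counit. Equivalently,
\begin{equation}\label{eq:C}
C(x_i)=x_i+x_i'+F_i(x,x'),
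\end{equation}
where each monomial of $F_i$ involves both a primed and an unprimed generator. This form of $C$ persists for any other set of free generators lying in $I$. The \emph{squaring map} $\lambda\colon A\to A$ is $C$ followed by the multiplication of $A$. It is the $R$-algebra map with $\lambda(x_i)=2x_i+F_i(x,x)$.

\begin{lemma}\label{linear}
The free generators $x_i$ may be changed by elements of $I^2$ so that $\lambda(x_i)=2x_i$ for all $i$.
\end{lemma}

\begin{proof}
The map $\lambda$ acts on $I^k/I^{k+1}$ as multiplication by $2^k$. For $x_i$ of degree $n$, put
$$y_i=\Bigl(\,\prod_{k=2}^{n}\frac{\lambda-2^k}{2-2^k}\Bigr)(x_i).$$
Each factor acts as the identity on $I/I^2$, so $y_i\equiv x_i$ modulo $I^2$. The element $(\lambda-2)y_i$ is a scalar multiple of $\prod_{k=1}^n(\lambda-2^k)x_i$. It therefore lies in $I^{n+1}$, which is zero in degree $n$. Finally, the $R$-algebra map $x_i\mapsto y_i$ induces the identity on each $I^k/I^{k+1}$. It is an automorphism because the filtration by the $I^k$ is finite in each degree.
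\end{proof}

With $R=\Q$, the lemma yields the cohomological form of the fibrewise Hopf theorem.

\begin{theorem}\label{Hopf}
Under the hypotheses of Theorem \ref{main}, the restriction map $H^*(X)\to H^*(G)$ is surjective.
\end{theorem}

\begin{proof}
By (A) and Lemma \ref{linear}, we have $H^*(G)=\land W$, where $W$ is oddly graded and the squaring map of $G$ acts on $W$ by $2$. The fibrewise squaring map $a\mapsto m(a,a)$ of $X$ covers the identity of $B$. It therefore acts on the Serre spectral sequence, and on
$$E_2=\bigoplus_{k\ge0}R\otimes\land^kW$$
it multiplies the $k$th summand by $2^k$.

Suppose that $E_q=E_2$, and let $w\in W$ be homogeneous. By naturality $d_qw$ lies in the $2$-eigenspace $R\otimes W$. This eigenspace is concentrated in odd total degrees, while $d_qw$ has even total degree. Hence $d_qw=0$. As $d_q$ is a derivation that vanishes on $R$, it is zero. Thus $E_\infty=E_2$, and the restriction map is onto.
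\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift the exterior generators of $H^*(G)$ to $H^*(X)$ by Theorem \ref{Hopf}, and apply Proposition \ref{criterion}.
\end{proof}

In the associative case, the generators of Lemma \ref{linear} need no further adjustment.

\begin{theorem}\label{LS}
Let $C$ be a coassociative comultiplication on $A=R\otimes\land(x_i)$ with $\lambda(x_i)=2x_i$ for all $i$. Then $C(x_i)=x_i+x_i'$ for all $i$.
\end{theorem}

\begin{proof}
Let $J\subset A\otimes_RA$ be the ideal generated by all the $x_i$ and $x_i'$. By a \emph{point} we mean a family $a=(a_i)$ of homogeneous elements of $J$ with $|a_i|=|x_i|$. Points are added, and compared modulo powers of $J$, componentwise. They may also be substituted for the generators in \eqref{eq:C}, which defines a product
$$a*b=a+b+F(a,b).$$
Our two hypotheses give, by substitution, that $*$ is associative and that $a*a=2a$ for every point $a$.

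Suppose that some $F_i$ is nonzero. Let $r\ge2$ be the least length of a monomial occurring in any $F_i$, and let $f=(f_i)\neq0$ be the part of $F$ of length $r$. Each $F_i$ has odd degree, the generators have odd degree, and $R$ is even. So $r$ is odd, and hence $r\ge3$.

Write $\equiv$ for congruence modulo $J^{r+1}$, so that $a*b\equiv a+b+f(a,b)$. Since $F$ has no terms of length less than two, changing one argument of $F$ by a point in $J^r$ changes its value by a point in $J^{r+1}$. Applying this twice, we find that
$$a*(u*b)-a*(v*b)\equiv u-v\qquad\text{whenever } u-v\text{ lies in }J^r.$$
Take $u=b*a$ and $v=a*b$. Then associativity gives
\begin{equation}\label{eq:one}
a*b*a*b\;-\;a*a*b*b\;\equiv\; f(b,a)-f(a,b).
\end{equation}
We can also evaluate the two products by the squaring rule:
\begin{align*}
(a*b)*(a*b)&=2(a*b)\equiv 2a+2b+2f(a,b),\\
(a*a)*(b*b)&=(2a)*(2b)\equiv 2a+2b+2^rf(a,b).
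\end{align*}
Substituting these into \eqref{eq:one}, we obtain
$$f(b,a)\equiv(3-2^r)\,f(a,b)$$
for all points $a$ and $b$. Use this for $(a,b)=(x,x')$ and for $(a,b)=(x',x)$. The result is $f(x,x')\equiv(3-2^r)^2f(x,x')$, and this is an equality because both sides have length exactly $r$. But $(3-2^r)^2\ne1$ for $r\ge3$. So $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{Hopf}, lift the exterior generators of $H^*(G)$ to classes $x_i\in H^*(X)$. Let $R=H^*(B)$ and $A=R\otimes\land(x_i)$. The Leray-Hirsch theorem identifies the cohomology algebras of $X$, $X\times_BX$ and $X\times_BX\times_BX$ with $A$, $A\otimes_RA$ and $A\otimes_RA\otimes_RA$. Since $R$ is even, $\sigma^*x_i=0$, so $\sigma^*$ is the augmentation. The unit and associativity homotopies now show that $m^*$ is a coassociative comultiplication on $A$.

Change the $x_i$ as in Lemma \ref{linear}. They still restrict to free generators of $H^*(G)=A\otimes_R\Q$, and Theorem \ref{LS} gives $m^*x_i=x_i+x_i'$. Proposition \ref{criterion} completes the proof.
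\end{proof}

The two remarks that follow are not needed for the proofs above.

\begin{remark}
Associativity entered only through the identities
$$(ab)(ab)=a((ba)b)\qquad\text{and}\qquad(aa)(bb)=a((ab)b).$$
Theorem \ref{main1} therefore remains true if just these two identities hold up to fibrewise homotopy.
\end{remark}

\begin{remark}
The same argument gives the statements about Sullivan models in \cite[Th.3.2, Th.3.4]{LS}. In that setting $M=(\B\otimes\land W,D)$ is a relative model, augmented over $\B$, with a DG comultiplication $C\colon M\to M\otimes_\B M$. Here $\B^0=\Q$, $\B^1=0$, the algebra $H(\B)$ is even, $W$ is odd, and the fibre $\land W$ has zero differential.

Filtering $M$ by degree in $\B$ gives a spectral sequence with $E_2=H(\B)\otimes\land W$, to which the proof of Theorem \ref{Hopf} applies. We obtain cocycles $z_i$ lifting free generators of $\land W$, and we may take them in the augmentation ideal. For a basis $w_i$ of $W$ with $|w_i|=|z_i|$, the assignment $w_i\mapsto z_i$ is a DG isomorphism $\phi\colon(\B\otimes\land W,d_\B\otimes1)\to M$ over and under $\B$.

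If $C$ is homotopy associative, Lemma \ref{linear} and Theorem \ref{LS} let us choose the $z_i$ with primitive cohomology classes. Then $Cz_i-z_i-z_i'=D\eta_i$ for some $\eta_i$ in the augmentation ideal. The formula $w_i\mapsto z_i+z_i'+D(t\eta_i)$ defines a DG homotopy, over and under $\B$, from $(\phi\otimes_\B\phi)\circ C_0$ to $C\circ\phi$, where $C_0(w)=w+w'$.
\end{remark}

\section{Rational H-triviality of Bundles of Groups}\label{sec:applications}

Let $H$ and $G$ be connected, homotopy finite topological groups, with $H$ acting continuously on $G$ by automorphisms. A principal $H$-bundle $E\to B$ determines a fibrewise group $E\times_HG$ over $B$. The conventions of Section \ref{sec:prelim} remain in force for these bundles, but $B$ need not satisfy hypothesis (1). The next result is \cite[Th.4.1]{LS} for connected groups, without its nilpotence hypothesis.

\begin{corollary}
If $E\to B$ is induced from the universal bundle $EH\to BH$, then $E\times_HG$ is rationally fibrewise H-trivial.
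\end{corollary}

\begin{proof}
By (A) and homotopy finiteness, the rational homotopy of $G$ and of $H$ lies in odd degrees. Hence $BH$ is simply connected with even rational cohomology, and Theorem \ref{main1} applies to $EH\times_HG\to BH$. Its fibrewise rationalization, together with the H-trivialization, pulls back along the classifying map $B\to BH$.
\end{proof}

When $H=G$ is a compact, connected Lie group acting on itself by conjugation, this is the result of Crabb and Sutherland quoted in the introduction.

\end{document}
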